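\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A mountain pass proof of blow-up]{A mountain pass proof of blow-up for the linearly perturbed Yamabe problem on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghimenti, Micheletti and Pistoia proved that a positive linear perturbation of the scalar-flat Yamabe problem has blowing-up solutions when $n\ge7$ and the boundary has no umbilic point. We give a short proof by the mountain pass theorem. It needs neither a correction of the standard bubble nor a finite-dimensional reduction.
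\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem asks for a metric of constant scalar curvature in the conformal class of a closed Riemannian manifold. On a smooth compact connected $n$-manifold $(M,g)$ with boundary, Escobar \cite{E92} asked instead for a scalar-flat conformal metric whose boundary has constant mean curvature. Write $R_g$ for the scalar curvature, $H_g$ for the mean curvature, $\nu$ for the outward unit normal, and put
\[
p=\frac{2(n-1)}{n-2},\qquad a=\frac{n-2}{4(n-1)}R_g,\qquad L_g=\Delta_g-a .
\]
We consider the case in which the conformal invariant
\[
Q(M,\partial M)=\inf_{u\in H^1(M),\ u|_{\partial M}\ne0}
\frac{\int_M(|\nabla u|^2+au^2)+\frac{n-2}2\int_{\partial M}H_gu^2}{\|u\|_{L^p(\partial M)}^2}
\]
is positive. Escobar's question then amounts to finding a positive solution of
\begin{equation}\label{eq:P0}
L_gu=0\ \text{ in }M,\qquad \partial_\nu u+\tfrac{n-2}2H_gu=u^{p-1}\ \text{ on }\partial M .
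\end{equation}

Existence results for \eqref{eq:P0} are due, among others, to Escobar \cite{E92}, Marques \cite{Ma} and Almaraz \cite{A1}. Almaraz \cite{A3} showed that the set of positive solutions is compact if $n\ge7$ and the trace-free second fundamental form vanishes nowhere. Kim, Musso and Wei \cite{KMW} extended this to lower dimensions. For the dimensions in which compactness holds without that hypothesis, see Gong, Kim, Musso and Wei \cite{GKMW}.

Ghimenti, Micheletti and Pistoia \cite{GMP} discovered that, under Almaraz's hypotheses, compactness is lost for the perturbed problem
\begin{equation}\label{eq:P}
L_gu=0\ \text{ in }M,\qquad \partial_\nu u+\tfrac{n-2}2H_gu+\eps\gamma u=u^{p-1}\ \text{ on }\partial M .
\end{equation}
The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1]{GMP}}]\label{thm:main}
Let $n\ge7$ and $Q(M,\partial M)>0$, and suppose that the trace-free second fundamental form of $\partial M$ vanishes nowhere. Let $\gamma\in C^1(M)$ be strictly positive. Then \eqref{eq:P} has a positive solution $u_\eps$ for every small $\eps>0$. These solutions are bounded in $H^1(M)$ and blow up at a point $q_0\in\partial M$ as $\eps\to0$.
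\end{thm}

More precisely, with the normalization and the bubbles $W_{\delta,q}$ of Section \ref{sec:pre}, we find for every small $\eps$ a centre $q_\eps\in\partial M$ and a scale $\delta_\eps$ such that
\begin{equation}\label{eq:profile}
\Lambda^{-1}\eps\le\delta_\eps\le\Lambda\eps,\qquad
\big\|u_\eps-\kappa^{\frac{n-2}2}W_{\delta_\eps,q_\eps}\big\|_{H^1(M)}\le\Lambda\eps ,
\end{equation}
where the constants $\kappa,\Lambda>0$ do not depend on $\eps$.

\begin{rem}
Blow-up at $q_0$ has its usual sequential meaning (compare \cite{GM}): there are $\eps_k\to0$ and $x_k\to q_0$ with $u_{\eps_k}(x_k)\to\infty$. We show that every sequence $\eps_k\to0$ has a subsequence that concentrates at a single point. The argument of \cite{GMP} provides $q_0$ in the same sense, because it starts from the maximum set of a reduced energy, and that set need not have isolated points. The reduced energy also carries information on the position of $q_0$. This is not part of Theorem \ref{thm:main} and is not pursued here.
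\end{rem}

\begin{rem}
The proof in \cite{GMP}, like its later variants \cite{GMP19,GM}, is a Ljapunov--Schmidt reduction. The bubble is first corrected by the solution of a linear problem taken from \cite{A3}, so that the error becomes $O(\eps^2)$. One then finds a remainder by a fixed point argument, differentiates it in the parameters, expands the energy of the corrected function, and shows that critical points of the reduced energy are solutions.

We avoid all these steps. For a suitable functional, the uncorrected bubbles form the floor of a valley with uniformly convex sides. At scale $\delta$ the height of the floor lies between $c\eps\delta-C\delta^2$ and $C\eps\delta-c\delta^2$, so the valley crosses a pass where $\delta$ is comparable to $\eps$. The correction would only change the constants $c$ and $C$, whose values are irrelevant. A Palais--Smale sequence at the pass stays close to bubbles of scale comparable to $\eps$, so its weak limit is already a multiple of the desired solution. Besides textbook facts, we quote only the expansion of the metric in Fermi coordinates, the mountain pass theorem and elliptic regularity.
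\end{rem}

\begin{rem}
Several ingredients are known. The energy of the uncorrected bubble was computed by Escobar \cite{E92} and is also part of the expansion in \cite{GMP}. The choice of a nearest bubble and the coercivity of the Hessian across the bubbles go back to Bahri and Coron \cite{BC} and Bianchi and Egnell \cite{BE}; see Ho \cite{Ho} for the trace inequality. Our Lemma \ref{lem:hess} is of this kind, and is the counterpart of the invertibility lemma of \cite{GMP}. For $\eps=0$, Mukherjee and Sarkar \cite{MS} obtain one-bubble stability estimates related to Proposition \ref{prop:bounds} through a reduction. Min-max arguments near a set of approximate solutions are familiar in singular perturbation problems, for instance from Byeon and Jeanjean \cite{BJ}. The quartic functional \eqref{eq:J} is in the spirit of Auchmuty's unconstrained principles for eigenvalues \cite{Au}.
\end{rem}

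Section \ref{sec:pre} introduces the functional and the bubbles. Section \ref{sec:convex} establishes the convexity, Section \ref{sec:energy} the energy bounds, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The Hessian estimate and four integrals are treated in the Appendix.

\section{Variational framework and preliminaries}\label{sec:pre}

Take a smooth $\omega>0$ with $\omega=1$ and $\partial_\nu\omega=-\frac{n-2}2H_g$ on $\partial M$. Replacing $g$ by $\omega^{4/(n-2)}g$ and $u$ by $u/\omega$ preserves \eqref{eq:P}, with the same $\gamma$, and the hypotheses of Theorem \ref{thm:main}. The new metric has zero mean curvature. So we assume $H_g\equiv0$. The second fundamental form $\pi=(h_{ij})$ is then trace-free and nowhere zero. We fix a connected component $\Sigma$ of $\partial M$ and take all centres $q$ in $\Sigma$. All estimates are uniform in $q$.

On $H^1(M)$ put
\[
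\langle u,v\rangle=\int_M(\nabla u\cdot\nabla v+auv),\qquad
\langle u,v\rangle_\eps=\langle u,v\rangle+\eps\int_{\partial M}\gamma uv .
\]
The first form is nonnegative because $Q(M,\partial M)>0$. Its lowest eigenvalue relative to $L^2(M)$ is not zero, since otherwise the positive first eigenfunction would give $Q(M,\partial M)=0$. Hence the associated norms $\|\cdot\|$ and $\|\cdot\|_\eps$ are equivalent to the $H^1$ norm, and they control the $L^p(\partial M)$ norm. Distances and orthogonality refer to $\langle\cdot,\cdot\rangle$.

We work with the functional
\begin{equation}\label{eq:J}
J_\eps(u)=\frac14\big(\|u\|_\eps^4-1\big)-\frac1p\Big(\kappa\int_{\partial M}(u^+)^p-1\Big),
\end{equation}
where $\kappa$ is defined in \eqref{eq:U} below. It is of class $C^2$, since $p>2$, and
\[
J_\eps'(u)\phi=\|u\|_\eps^2\langle u,\phi\rangle_\eps-\kappa\int_{\partial M}(u^+)^{p-1}\phi .
\]
Its nonzero critical points are multiples of solutions of \eqref{eq:P}. The exponent $4>p$ is used in place of $2$ so that $J_\eps$ is convex, near a bubble, also in the direction of the bubble itself.

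Write $y=(z,t)\in\Rp$ with $z\in\mathbb R^{n-1}$ and $t\ge0$. Let
\[
U(y)=\alpha\big((1+t)^2+|z|^2\big)^{-\frac{n-2}2},\qquad U_\delta(y)=\delta^{-\frac{n-2}2}U(y/\delta),
\]
with $\alpha>0$ chosen so that $\int_{\Rp}|\nabla U|^2=1$. With $\kappa=(n-2)\alpha^{2-p}$ we have
\begin{equation}\label{eq:U}
\Delta U_\delta=0\ \text{ in }\Rp,\qquad -\partial_tU_\delta=\kappa U_\delta^{p-1}\ \text{ on }\partial\Rp,\qquad \kappa\int_{\partial\Rp}U_\delta^p=1 .
\end{equation}
Fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ near $0$ and with small support. In Fermi coordinates $y$ centred at $q$, the \emph{bubble} is
\[
W_{\delta,q}=\chi U_\delta,
\]
extended by zero. At the point at distance $t$ above $x\in\Sigma$ it is a smooth function of $\delta$, $t$ and $|z|^2=d_{\Sigma}(x,q)^2$. Thus $(\delta,q)\mapsto W_{\delta,q}$ is a smooth map into $H^1(M)$. We denote the image of its differential by $K_{\delta,q}$, and set
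\[
\cB_\tau=\{W_{\delta,q}:\ 0<\delta\le\tau,\ q\in\Sigma\}.
\]

Bubbles of different scales are far apart: there is $c_0>0$ such that
\begin{equation}\label{eq:sep}
\|W_{\delta,q}-W_{\delta',q'}\|\ge c_0\qquad\text{if $\delta$ is small and }\delta'\ge3\delta .
\end{equation}
Indeed, on the geodesic ball $B_\delta(q)\subset\Sigma$ we have
\begin{equation}\label{eq:height}
W_{\delta,q}\ge\alpha(2\delta)^{-\frac{n-2}2},\qquad W_{\delta',q'}\le\alpha(3\delta)^{-\frac{n-2}2}.
\end{equation}
The area of this ball is comparable to $\delta^{n-1}=\delta^{p(n-2)/2}$, so the difference is bounded below in $L^p(\partial M)$.

Let $\rho=\Ric(\nu,\nu)=R_{inin}$, and let bars denote curvatures of $\partial M$. Repeated indices $i,j,k,l$ are summed from $1$ to $n-1$. In Fermi coordinates $g=dt^2+g_{ij}dz_idz_j$, and since $H_g\equiv0$ we have \cite[Section 3]{E92}
\begin{equation}\label{eq:fermi}
\begin{aligned}
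|g|^{1/2}&=1-\tfrac12(|\pi|^2+\rho)t^2-\tfrac16\bar R_{ij}z_iz_j+O(|y|^3),\\
g^{ij}&=\delta_{ij}+2h_{ij}t+\tfrac13\bar R_{ikjl}z_kz_l+2\partial_kh_{ij}\,tz_k\\
&\qquad+(R_{injn}+3h_{ik}h_{kj})t^2+O(|y|^3),
\end{aligned}
\end{equation}
with coefficients evaluated at $q$. The Gauss equation gives $R_g=2\rho+\bar R+|\pi|^2$ on $\partial M$.

Finally, we use the mountain pass theorem in the following form, which assumes no compactness.

\begin{thm}[{\cite[Theorem 2.8]{W}}]\label{thm:MP}
Let $J$ be a $C^1$ functional on a Banach space. Let $m=\inf_\Gamma\max_\Gamma J$, where $\Gamma$ ranges over the continuous paths from $w_0$ to $w_1$, and suppose that $m>\max\{J(w_0),J(w_1)\}$. If $\Gamma_k$ are such paths and $\max_{\Gamma_k}J\to m$, then there are points $u_k$ with
\[
J(u_k)\to m,\qquad J'(u_k)\to0,\qquad \dist(u_k,\Gamma_k)\to0 .
\]
\end{thm}

\section{Convexity near the bubbles}\label{sec:convex}

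\begin{lem}\label{lem:hess}
There is $r_0>0$ such that, if $\eps$, $\delta$ and $\|v-W_{\delta,q}\|$ are at most $r_0$, then
\[
J_\eps''(v)[\phi,\phi]\ge\frac{\|\phi\|^2}{n+2}\qquad\text{for all }\phi\perp K_{\delta,q}.
\]
\end{lem}

We prove this in the Appendix. It implies that a function close to the bubbles is joined to one of them by a segment on which $J_\eps$ is convex.

\begin{prop}\label{prop:convex}
Let $r>0$ be small and $\eps,\tau\in(0,r]$. If $\dist(u,\cB_\tau)<2r$, then $u=W_{\delta,q}+\phi$ with $\delta\le3\tau$, $\|\phi\|<2r$ and
\begin{equation}\label{eq:convex}
\frac{d^2}{ds^2}J_\eps(W_{\delta,q}+s\phi)\ge\frac{\|\phi\|^2}{n+2}\qquad\text{for }0\le s\le1 .
\end{equation}
\end{prop}

\begin{proof}
We take $4r\le c_0$ and $3r\le r_0$. Choose $\delta'\le\tau$ and $q'$ with $\|u-W_{\delta',q'}\|<2r$. Let $(\delta,q)$ minimize $\|u-W_{\delta,q}\|$ on the compact set $[\delta'/3,3\delta']\times\Sigma$, and put $\phi=u-W_{\delta,q}$. Then $\|\phi\|<2r$ and $\|W_{\delta,q}-W_{\delta',q'}\|<4r$. By \eqref{eq:sep}, $\delta$ is not an endpoint of the interval. Hence $\phi\perp K_{\delta,q}$, and Lemma \ref{lem:hess} gives \eqref{eq:convex}.
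\end{proof}

We shall not need $(\delta,q)$ to be unique or to depend continuously on $u$.

\section{The energy near the bubbles}\label{sec:energy}

\begin{lem}\label{lem:energy}
There are constants $0<c<C$ such that, for small $\eps,\delta>0$,
\begin{gather}
c\eps\delta-C\delta^2\le J_\eps(W_{\delta,q})\le C\eps\delta-c\delta^2,\label{eq:energy}\\
\|J_\eps'(W_{\delta,q})\|\le C\delta .\label{eq:grad}
\end{gather}
\end{lem}

\begin{proof}
Write $W=W_{\delta,q}$ and $N=\int_{\Rp}U^2$. We insert \eqref{eq:fermi} in $\|W\|^2$ and $\int_{\partial M}W^p$, and rescale. The integrals $\int_{\Rp}(|y|^3|\nabla U|^2+|y|U^2)$ and $\int_{\partial\Rp}|z|^3U^p$ are finite, so the cut-off and the Taylor remainders contribute $O(\delta^3)$. Moreover $\partial_iU\partial_jU=|\nabla_zU|^2z_iz_j/|z|^2$. Therefore the terms of $g^{ij}$ containing $h_{ij}t$, $\bar R_{ikjl}$ and $\partial_kh_{ij}$ integrate to zero, by trace-freeness, antisymmetry and oddness respectively. The remaining integrals are listed in Lemma \ref{lem:int}, and give
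\[
\|W\|^2=1+AN\delta^2+O(\delta^3),\qquad
\kappa\int_{\partial M}W^p=1-\frac{n-4}{12}\bar RN\delta^2+O(\delta^3),
\]
where
\begin{align*}
A&=\frac{\rho+3|\pi|^2}{2(n-1)}-\frac{|\pi|^2+\rho}2-\frac{n-2}{12}\bar R+\frac{n-2}{4(n-1)}\big(2\rho+\bar R+|\pi|^2\big)\\
&=-\frac{n-6}{4(n-1)}|\pi|^2-\frac2p\cdot\frac{n-4}{12}\bar R .
\end{align*}
The terms in $\bar R$ cancel in \eqref{eq:J}, and we obtain
\[
J_\eps(W)=\frac\eps2\int_{\partial M}\gamma W^2-\frac{(n-6)N}{8(n-1)}|\pi(q)|^2\delta^2+O(\delta^3+\eps^2\delta^2).
\]
Here $\int_{\partial M}\gamma W^2$ is comparable to $\delta$, because $\gamma>0$ and $U\in L^2(\partial\Rp)$. Since $n\ge7$ and $\min_\Sigma|\pi|>0$, this proves \eqref{eq:energy}.

For \eqref{eq:grad}, let $p'=p/(p-1)$. By scaling,
\[
\big\||y|\nabla U_\delta\big\|_{L^2(\Rp)}+\|U_\delta\|_{L^2(\Rp)}+\|U_\delta\|_{L^{p'}(\partial\Rp)}+\big\||z|U_\delta^{p-1}\big\|_{L^{p'}(\partial\Rp)}=O(\delta),
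\]
all four norms being finite for $n\ge5$. The quantities $g_{ij}-\delta_{ij}$, $1-\chi$ and $\nabla\chi$ are $O(|y|)$. So for $\phi\in H^1(M)$,
\begin{align*}
\langle W,\phi\rangle_\eps&=\int_{\Rp}\nabla U_\delta\cdot\nabla(\chi\phi)\,dy+O(\delta)\|\phi\|,\\
\kappa\int_{\partial M}W^{p-1}\phi&=\kappa\int_{\partial\Rp}U_\delta^{p-1}\chi\phi\,dz+O(\delta)\|\phi\| .
\end{align*}
The two leading terms are equal by \eqref{eq:U}. As $\|W\|_\eps^2=1+O(\delta)$, \eqref{eq:grad} follows.
\end{proof}

\begin{prop}\label{prop:bounds}
After decreasing $c$ and increasing $C$, the decomposition $u=W_{\delta,q}+\phi$ of Proposition \ref{prop:convex} satisfies
\begin{align}
J_\eps(u)&\ge c\eps\delta-C\delta^2+c\|\phi\|^2,\label{eq:lower}\\
J_\eps(u)&\le C\eps\delta-c\delta^2-c\|\phi\|^2+2r\|J_\eps'(u)\| .\label{eq:upper}
\end{align}
\end{prop}

\begin{proof}
Write $W=W_{\delta,q}$. By \eqref{eq:convex} and Taylor's formula at each end of the segment,
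\[
J_\eps(W)+J_\eps'(W)\phi+\frac{\|\phi\|^2}{2(n+2)}\le J_\eps(u)\le J_\eps(W)+J_\eps'(u)\phi-\frac{\|\phi\|^2}{2(n+2)} .
\]
Now use Lemma \ref{lem:energy}, the bound $\|\phi\|<2r$, and the inequality $C\delta\|\phi\|\le(n+2)C^2\delta^2+\frac{\|\phi\|^2}{4(n+2)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $c$ and $C$ as in Proposition \ref{prop:bounds}. Fix $r\le c_0/4$ so small that all the preceding statements hold for scales $\delta\le3r$. For small $\eps$ set
\[
\tau_1=\frac{c\eps}{6C},\qquad \tau_2=\frac{C\eps}{c},\qquad\text{so that}\quad \eps^2\le\tau_1<\tau_2\le\frac r3 .
\]
By \eqref{eq:energy},
\begin{equation}\label{eq:neg}
J_\eps(W_{\delta,q})\le0\qquad\text{for all }(\delta,q)\in[\tau_2,r]\times\Sigma .
\end{equation}
Pick $q_*\in\Sigma$, and let $m_\eps=\inf_\Gamma\max_\Gamma J_\eps$ over all paths in $H^1(M)$ from $w_0=W_{\eps^2,q_*}$ to $w_1=W_{r,q_*}$. The path $\delta\mapsto W_{\delta,q_*}$ and \eqref{eq:energy} give $m_\eps\le C^2\eps^2/(4c)<\eps$. So it suffices to consider paths $\Gamma$ with $\max_\Gamma J_\eps\le\eps$.

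\smallskip
\emph{Step 1: where a path leaves the small bubbles.}
Let $\Gamma$ be such a path and let $\tau\in\{\tau_1,\tau_2\}$. We have $w_0\in\cB_\tau$, while $\dist(w_1,\cB_\tau)\ge4r$ by \eqref{eq:sep}. So there is a first point $u$ of $\Gamma$ with $\dist(u,\cB_\tau)=r$. Write $u=W_{\delta,q}+\phi$ as in Proposition \ref{prop:convex}. By \eqref{eq:lower},
\[
c\|\phi\|^2\le\eps+9C\tau^2<cr^2
\]
for small $\eps$. Thus $W_{\delta,q}$ is closer to $u$ than any element of $\cB_\tau$ is, and therefore
\begin{equation}\label{eq:exit}
\tau<\delta\le3\tau .
\end{equation}

\smallskip
\emph{Step 2: there is a mountain pass.}
Apply Step 1 with $\tau=\tau_1$. By \eqref{eq:lower} and \eqref{eq:exit}, $J_\eps(u)\ge\delta(c\eps-C\delta)\ge c\eps\tau_1/2$. Hence
\begin{equation}\label{eq:level}
m_\eps\ge\frac{c^2\eps^2}{12C}.
\end{equation}
For small $\eps$ this exceeds both $J_\eps(w_0)\le C\eps^3$ and $J_\eps(w_1)\le0$.

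\smallskip
\emph{Step 3: the paths can be kept near the bubbles.}
Apply Step 1 with $\tau=\tau_2$, and discard the part of $\Gamma$ after $u$. In its place, follow the segment from $u$ to $W_{\delta,q}$, and then go to $w_1$ through bubbles with parameters in the connected set $[\tau_2,r]\times\Sigma$. This is possible by \eqref{eq:exit}. On the last part $J_\eps\le0$ by \eqref{eq:neg}, and on the segment $J_\eps\le\max\{J_\eps(u),0\}$ by convexity. Since $\max_\Gamma J_\eps>0$, the maximum has not increased. The new path stays within distance $r$ of $\cB_r$.

\smallskip
\emph{Step 4: the solution.}
Keep $\eps$ fixed. By Steps 2 and 3 and Theorem \ref{thm:MP}, there are $u_k$ with
\[
J_\eps(u_k)\to m_\eps,\qquad J_\eps'(u_k)\to0,\qquad \dist(u_k,\cB_r)<2r .
\]
Write $u_k=W_{\delta_k,q_k}+\phi_k$ as in Proposition \ref{prop:convex}, with $\tau=r$. For large $k$, \eqref{eq:upper} gives
\[
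\tfrac12m_\eps+c\delta_k^2+c\|\phi_k\|^2\le C\eps\delta_k .
\]
Taking the three terms on the left in turn, and using \eqref{eq:level}, we get
\[
\frac{c^2}{24C^2}\,\eps\le\delta_k\le\frac Cc\,\eps,\qquad \|\phi_k\|\le\frac Cc\,\eps .
\]
Along a subsequence, $(\delta_k,q_k)\to(\delta_\eps,q_\eps)$, $\|u_k\|_\eps^2\to\mu$, and $u_k\to v$ weakly in $H^1(M)$ and almost everywhere on $\partial M$. Then
\[
\|v-W_{\delta_\eps,q_\eps}\|\le C\eps/c,\qquad \mu=1+O(\eps).
\]
In particular $v\ne0$. The functions $(u_k^+)^{p-1}$ are bounded in $L^{p'}(\partial M)$, so they converge weakly to $(v^+)^{p-1}$. Hence $J_\eps'(u_k)\to0$ yields
\[
\mu\langle v,\phi\rangle_\eps=\kappa\int_{\partial M}(v^+)^{p-1}\phi\qquad\text{for all }\phi\in H^1(M).
\]
Testing with the negative part of $v$ shows that $v\ge0$. Thus $u_\eps=(\kappa/\mu)^{\frac{n-2}2}v$ is a nonzero, nonnegative weak solution of \eqref{eq:P}, and it satisfies \eqref{eq:profile}. By the regularity theory for critical boundary problems \cite{Ch}, it is bounded, hence $C^1$ on $M$ and smooth in the interior. The strong maximum principle and Hopf's lemma give $u_\eps>0$ on $M$.

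\smallskip
\emph{Step 5: blow-up.}
By \eqref{eq:profile}, the family $u_\eps$ is bounded in $H^1(M)$. By \eqref{eq:profile} and \eqref{eq:height}, the $L^p$ norm of $u_\eps$ on $B_{\delta_\eps}(q_\eps)$ is bounded away from zero. So at some point $x_\eps$ of this ball, $u_\eps(x_\eps)$ is at least a fixed positive multiple of $\eps^{-(n-2)/2}$. Since $\Sigma$ is compact, every sequence $\eps\to0$ has a subsequence along which $q_\eps\to q_0\in\Sigma$. Along it $x_\eps\to q_0$ and $u_\eps(x_\eps)\to\infty$, while $u_\eps\to0$ in $H^1$ outside any neighbourhood of $q_0$. \qed

\section{Appendix}

Let $\cD$ be the completion of $C_c^\infty(\overline{\Rp})$ for the scalar product $(\psi,\eta)=\int_{\Rp}\nabla\psi\cdot\nabla\eta$. Put $Z_i=\partial_iU$ for $i<n$, and $Z_n=\frac{n-2}2U+y\cdot\nabla U$.

\begin{proof}[Proof of Lemma \ref{lem:hess}]
\emph{The half-space.} We first show that if $\psi\in\cD$ and $(\psi,Z_b)=0$ for $b=1,\dots,n$, then
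\begin{equation}\label{eq:gap}
\kappa\int_{\partial\Rp}U^{p-2}\psi^2\le(\psi,U)^2+\frac{n-2}{n+2}(\psi,\psi).
\end{equation}
The inversion $\Phi(y)=2(y+e_n)/|y+e_n|^2-e_n$ maps the half-space onto the unit ball $\mathbb B$, with conformal factor $2|y+e_n|^{-2}$. Write $\psi=U\cdot(f\circ\Phi)$. Integrating by parts with \eqref{eq:U} and changing variables, we find
\[
(\psi,\psi)=\frac{2\beta}{n-2}\int_{\mathbb B}|\nabla f|^2+\beta\int_{\partial\mathbb B}f^2,\qquad
\kappa\int_{\partial\Rp}U^{p-2}\psi^2=\beta\int_{\partial\mathbb B}f^2,
\]
where $\beta=(n-2)2^{1-n}\alpha^2$. The case $f=1$ shows that $\beta=1/|\partial\mathbb B|$. The function $Z_b$ corresponds to $f=\pm\frac{n-2}2x_b$.

Expand $f|_{\partial\mathbb B}=\sum_{k\ge0}f_k$ in spherical harmonics. Then $\beta\int_{\partial\mathbb B}f_0^2=(\psi,U)^2$, and the orthogonality conditions say that $f_1=0$. Harmonic extension minimizes the Dirichlet integral, so $\int_{\mathbb B}|\nabla f|^2\ge\sum_kk\int_{\partial\mathbb B}f_k^2$. Hence $(\psi,\psi)\ge\frac{n+2}{n-2}\beta\sum_{k\ge2}\int_{\partial\mathbb B}f_k^2$, which proves \eqref{eq:gap}.

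\smallskip
\emph{The manifold.} If the lemma fails, there are $\eps_k,\delta_k\to0$, bubbles $W_k=W_{\delta_k,q_k}$, functions $v_k$ with $\|v_k-W_k\|\to0$, and unit vectors $\phi_k\perp K_{\delta_k,q_k}$ such that $J_{\eps_k}''(v_k)[\phi_k,\phi_k]<1/(n+2)$. In Fermi coordinates at $q_k$ define, for $\eta\in\cD$,
\[
T_k\eta(y)=\chi(y)\,\delta_k^{-\frac{n-2}2}\eta(y/\delta_k),\qquad
\psi_k(y)=\delta_k^{\frac{n-2}2}(\chi\phi_k)(\delta_ky).
\]
The operators $T_k:\cD\to H^1(M)$ are uniformly bounded by the Sobolev inequality, and $\psi_k$ is bounded in $\cD$. Along a subsequence, $\psi_k\to\psi$ weakly in $\cD$ and strongly in $L^2_{\rm loc}(\partial\Rp)$. For every $\eta\in\cD$,
\begin{equation}\label{eq:limits}
\|T_k\eta\|^2\to(\eta,\eta),\qquad \langle\phi_k,T_k\eta\rangle\to(\psi,\eta).
\end{equation}
For $\eta\in C_c^\infty(\overline{\Rp})$ this is a change of variables, and the general case follows by density.

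Taking $\eta=\psi$ in \eqref{eq:limits} gives $(\psi,\psi)\le1$. Taking $\eta=U$ gives $\|W_k\|\to1$ and $\langle\phi_k,W_k\rangle\to(\psi,U)$. Since $\nabla_qd_\Sigma(x,q)^2=-2z$, at $(\delta_k,q_k)$ we have
\[
-\delta\,\partial_\delta W_{\delta,q}=T_kZ_n,\qquad
-\delta\,\partial_{q_i}W_{\delta,q}=\delta\,\partial_{z_i}(\chi U_\delta)=T_kZ_i+o(1)\quad\text{in }H^1(M).
\]
These functions are orthogonal to $\phi_k$, so $(\psi,Z_b)=0$ for all $b$. Also
\[
\int_{\partial M}W_k^{p-2}\phi_k^2\to\int_{\partial\Rp}U^{p-2}\psi^2 .
\]
Indeed, for each $\ell$ the part over $|z|\le\ell\delta_k$ converges by the local $L^2$ convergence. By H\"older's inequality the rest is at most a constant times $\|U(\cdot,0)\|^{p-2}_{L^p(|z|>\ell)}$, which tends to zero as $\ell\to\infty$. We may replace $W_k$ by $v_k^+$ in this limit, because $0<p-2\le1$ gives $|(v_k^+)^{p-2}-W_k^{p-2}|\le|v_k-W_k|^{p-2}$. Therefore
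\begin{align*}
J_{\eps_k}''(v_k)[\phi_k,\phi_k]
&=\|v_k\|_{\eps_k}^2\|\phi_k\|_{\eps_k}^2+2\langle v_k,\phi_k\rangle_{\eps_k}^2-\frac{n\kappa}{n-2}\int_{\partial M}(v_k^+)^{p-2}\phi_k^2\\
&\to1+2(\psi,U)^2-\frac{n\kappa}{n-2}\int_{\partial\Rp}U^{p-2}\psi^2 .
\end{align*}
By \eqref{eq:gap} the limit is at least $1+\frac{n-4}{n-2}(\psi,U)^2-\frac n{n+2}\ge\frac2{n+2}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:int}
With $N=\int_{\Rp}U^2$ we have
\begin{align*}
\int_{\Rp}t^2|\nabla U|^2&=N, & X:=\int_{\Rp}|z|^2|\nabla U|^2&=\frac{(n-1)(n-2)}2N,\\
\int_{\Rp}t^2|\nabla_zU|^2&=\frac N2, & Y:=\kappa\int_{\partial\Rp}|z|^2U^p&=\frac{(n-1)(n-4)}2N .
\end{align*}
\end{lem}

\begin{proof}
Multiply $|\nabla U|^2=\frac12\Delta(U^2)$ by $t^2$ and by $|z|^2$, and integrate by parts using \eqref{eq:U}. This gives $\int_{\Rp}t^2|\nabla U|^2=N$ and $X=(n-1)N+Y$. Next,
\[
|\nabla U|^2=\frac{(n-2)^2\alpha^2}{((1+t)^2+|z|^2)^{n-1}},\qquad
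\kappa U(z,0)^p=\frac{(n-2)\alpha^2}{(1+|z|^2)^{n-1}} .
\]
The substitution $z=(1+t)\zeta$ therefore gives $X=(n-2)Y\int_0^\infty(1+t)^{3-n}dt=\frac{n-2}{n-4}Y$. The two relations determine $X$ and $Y$.

Finally, $\int_{\mathbb R^{n-1}}\big((\partial_tU)^2-|\nabla_zU|^2\big)dz$ has $t$-derivative $2\int\partial_tU\,\Delta U\,dz=0$ and tends to zero as $t\to\infty$. So it vanishes for every $t$, and $\int_{\Rp}t^2|\nabla_zU|^2=N/2$.
\end{proof}

\end{document}
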